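# Serre weights for $\mathrm{GSp}_4$ via tangent cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a simpler proof of the theorem of Le, Le Hung and Lee that determines the Serre weights of an automorphic $\mathrm{GSp}_4$-valued Galois representation which is tame and 9-generic above $p$. The main step shows that the nonzero potentially crystalline deformation rings of a semisimple representation, in minimal regular weight and 5-generic tame type, are domains. We prove this by bounding a weighted tangent cone.

## 1. Introduction

### 1.1. The main result

Herzig and Tilouine [HT] predicted the weights in which a mod $p$ Galois representation, tame at $p$, occurs in the cohomology of Siegel threefolds. Gee, Herzig and Savitt [GHS] extended the recipe to unramified groups. Le, Le Hung and Lee [LLL] proved the prediction for Hilbert–Siegel varieties under an explicit genericity hypothesis. This article gives a simpler proof of their theorem.

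Fix a totally real field $F$ of degree $d$, unramified at $p$, and a continuous representation $\bar r:G_F\to \mathrm{GSp}_4(\overline{\mathbb F}_p)$. It is *automorphic* if it is the reduction of the representation attached to a regular algebraic cuspidal automorphic representation of $\mathrm{GSp}_4(\mathbb A_F)$. The *Taylor–Wiles conditions* ask that $\bar r$ be absolutely irreducible, odd, vast and tidy [Lee, Definition 5.4.1].

Consider a level $U=\mathrm{GSp}_4(\mathcal O_F\otimes\mathbb Z_p)U^p$ with $U^p$ neat, and the corresponding Hilbert–Siegel variety $\mathrm{Sh}_U$. Let $\mathfrak m$ be the maximal ideal attached to $\bar r$ in the spherical Hecke algebra away from a finite set of places. Write $W_U(\bar r)$ for the set of Serre weights $\sigma$ with
$$H^*_{\text{ét}}(\mathrm{Sh}_{U,\overline F},\mathcal F_{\sigma^\vee})_{\mathfrak m}\ne0,$$
and put $W(\bar r)=\bigcup_U W_U(\bar r)$. Let $W^?(\bar r)$ be the set of [GHS, Definition 9.2.5].

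**Theorem 1.1** ([LLL, Theorem 1.1]). *Let $\bar r$ be automorphic and satisfy the Taylor–Wiles conditions. Assume that $\bar r|_{G_{F_v}}$ is tame and 9-generic for every $v\mid p$. Then $W(\bar r)=W^?(\bar r)$. Moreover, every nonempty $W_U(\bar r)$ equals $W^?(\bar r)$.*

We deduce this from a local statement, in which $\eta$ stands for the Hodge–Tate weights $(3,2,1,0)$.

**Theorem 1.2.** *Let $K/\mathbb Q_p$ be finite unramified, $\bar\rho:G_K\to\mathrm{GSp}_4(\mathbb F)$ semisimple, and $\tau$ a 5-generic tame inertial type. Then the potentially crystalline lifting ring $R^{\eta,\tau}_{\bar\rho}$ is zero or a domain.*

**Remark 1.3.**

1. Lee [Lee] proved Theorem 1.2 under an inexplicit genericity condition. Relaxing that condition is left open in [LLL, §1.2].
2. No result of [LLL] is used here. We use the same foundations as that paper: Jantzen's generic decomposition, Lee's description of charts and components of the Emerton–Gee stack, torsion vanishing, and Taylor–Wiles patching. As there, the automorphic Galois representations depend on Arthur's classification.

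### 1.2. Previous methods

Patching attaches to a tame type $\tau$ a module supported on a union of components of the deformation space of type $(\eta,\tau)$. The difficulty is to find out which components occur. In [MLM] and [Lee] the deformation space is shown to be irreducible. There a contracting $\mathbb G_m$-action proves unibranchness in equal characteristic, and the result is carried to mixed characteristic by spreading out and Elkik approximation. Those two steps make the genericity inexplicit.

The proof in [LLL] does without irreducibility. It finds a first weight with the expected support by geometric weight cycling, which requires integral Hecke algebras and matching functions on the Emerton–Gee stack. It then passes between weights along codimension one intersections of components, in the spirit of [LL]. This requires computing colength one charts, finding torus fixed points in closures of colength one cells, and working on a normalization.

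### 1.3. Methods

We pass from mixed to equal characteristic by taking an associated graded ring. Filter the deformation ring so that $p$ has weight 1 and the coefficients of the Frobenius matrices have the weights of the contracting action. The error terms in the monodromy condition then have larger weight than the main terms. So the tangent cone lies in the naive equal characteristic local model, with the class of $p$ as the parameter.

Where the parameter is invertible, this model maps by a monomorphism to a union of flag varieties, only one of which has maximal dimension. Where the parameter vanishes, it has smaller dimension. The tangent cone therefore has a single top-dimensional component, of multiplicity one. Additivity of multiplicities gives Theorem 1.2.

This replaces all the constructions of [LLL] listed above. Theorem 1.1 then reduces to the connectedness of a set of eight lattice points in the plane.

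The comparison through the tangent cone is the new step. The grading comes from [MLM, §3.4]. Lemma 3.4 and Proposition 3.5 adapt computations from [MLM, §§3.3, 4.2, 7.1], which we redo in the form we need. Lemma 3.7 is a version of an argument of Enns [En]. The use of outer weights follows [MLM], [LL] and [LLL]. For other approaches to weight elimination, see [DLR] and [BGK].

### 1.4. Notation

The coefficient field $E/\mathbb Q_p$ is large, with integers $\mathcal O$, uniformizer $\varpi$ and residue field $\mathbb F$. Hodge–Tate weights, inertial types and the local Langlands correspondence are normalized as in [Lee]. The cyclotomic character is $\varepsilon$.

The group $G=\mathrm{GSp}_4$ is defined by $J=\mathrm{antidiag}(1,1,-1,-1)$. It has diagonal torus $T$ and Weyl group $W$, with longest element $w_0$. We write characters of $T$ as $\nu=(a,b;c)$, so that the positive coroots take the values $a-b,\ b,\ a,\ a+b$. Put $\eta=(2,1;0)$ and
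$$h_\nu=\max_\alpha\langle\nu,\alpha^\vee\rangle=|a|+|b|.$$
As a cocharacter of $G^\vee\cong\mathrm{GSp}_4$, $\nu$ is $(\nu_1,\dots,\nu_4)=(a+b+c,a+c,b+c,c)$.

Let $\mathcal O_p$ be $\mathcal O_K$ or $\mathcal O_F\otimes\mathbb Z_p$. Put $\mathcal J=\mathrm{Hom}(\mathcal O_p,\mathcal O)$ and $\mathrm G=G(\mathcal O_p/p)$. Frobenius shifts $\mathcal J$-tuples by an operator $\pi$. A Serre weight is an irreducible $\mathbb F$-representation $F(\lambda)$ of $\mathrm G$. When there are several places above $p$, local Galois representations and types are tuples, and lifting rings are completed tensor products.

## 2. Representation theory

### 2.1. Extended affine Weyl groups

Let $\widetilde W=X^*(T)\rtimes W=W_a\rtimes\Omega$, where $\Omega\cong\mathbb Z$ stabilizes the base alcove $A_0$. We draw alcoves in the $(a,b)$-plane. The restricted alcoves are the following triangles.

| Alcove | Vertices |
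|---|---|
| $A_0$ | $(0,0),\ (1,0),\ (\frac12,\frac12)$ |
| $A_1$ | $(1,0),\ (1,1),\ (\frac12,\frac12)$ |
| $A_2$ | $(1,0),\ (1,1),\ (\frac32,\frac12)$ |
| $A_3$ | $(1,1),\ (2,1),\ (\frac32,\frac12)$ |

An element $\tilde u$ is *dominant* or *restricted* if $\tilde uA_0$ is. The dominant alcoves below $A_k$ in the order $\uparrow$ are $A_0,\dots,A_k$. The element $\tilde w_h=w_0t_{-\eta}$ acts on the plane by $x\mapsto\eta-x$ and exchanges $A_k$ with $A_{3-k}$. Set
$$\Sigma_k=W(\overline A_0\cup\dots\cup\overline A_k).$$
Any two alcoves of $\Sigma_k$ are joined by a gallery in $\Sigma_k$. *The origin is the only point of $\mathbb Z^2$ in the interior of $\Sigma_k$*, because $\nu+A_0$ is dominant but not restricted for dominant $\nu\ne0$.

The admissible set $\mathrm{Adm}(\eta)$ consists of the elements below some $t_{w\eta}$ in the Bruhat order. It is normalized by $\Omega$, and its elements $\tilde a$ satisfy $h_{\tilde a(0)}\le3$. For dominant $\tilde u_1,\tilde u_2$, [MLM, Proposition 2.1.6] gives
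$$\tilde u_2^{-1}w_0\tilde u_1\in\mathrm{Adm}(\eta)\iff\tilde u_1\uparrow\tilde w_h^{-1}\tilde u_2\iff \tilde u_2\uparrow\tilde w_h\tilde u_1.\tag{2.1}$$

From now on these objects are $\mathcal J$-tuples, and conditions on them are read componentwise.

### 2.2. Types and weights

#### 2.2.1. Tame inertial types

An element $\tilde w=t_\mu s$ determines a tame type $\tau(\tilde w)=\tau(s,\mu)$ and a Deligne–Lusztig representation $\sigma(\tilde w)=R_s(\mu)$ of $\mathrm G$ [MLM, §§2.3–2.4]. Write $\mathrm{JH}(\tilde w)$ for the set of constituents of the reduction of $\sigma(\tilde w)$. Both $\tau(\tilde w)$ and $\sigma(\tilde w)$ are unchanged by the action
$$(t_\nu w)*\tilde w=t_{p\nu}w\,\tilde w\,\pi(t_\nu w)^{-1}.$$
We call $\tilde w$ *$m$-generic* if $m<\langle\mu_j,\alpha^\vee\rangle<p-m$ for all $j$ and all $\alpha>0$. A tame type, or a tame $\bar\rho$, is $m$-generic if it is given on inertia by such a $\tilde w$.

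Let $\theta_1,\dots,\theta_4$ be the characters of a tame type $\tau$ over $E$ or $\mathbb F$. Take $n$ sufficiently divisible and put $e=p^n-1$. Define the *depth* $\delta(\tau)$ as the minimum of $|c|/e$ over all relations $\theta_i/\theta_k=\xi^c$, where $i\ne k$ and $\xi$ is a fundamental character of level $n$. If there are several places, take the minimum over them.

Let $x=x(\tilde w)\in X^*(T)^{\mathcal J}\otimes\mathbb Q$ be the solution of $px=\tilde w(\pi x)$. Then $x(\tilde y*\tilde w)=\tilde y\,x(\tilde w)$. By its definition, $\tau(\tilde w)$ is conjugate to $(ex_j)\circ\xi$, where $j$ depends on $\xi$ and every $j$ occurs. Hence
$$\delta(\tau(\tilde w))=\min_{j,\alpha}\ \mathrm{dist}(\langle x_j,\alpha^\vee\rangle,\mathbb Z).$$

**Lemma 2.1.** *Let $m\ge1$.*

1. *If $\tilde w$ is $m$-generic, then $x(\tilde w)\in A_0$ and $\delta(\tau(\tilde w))\ge m/(p-1)$.*
2. *If $\delta(\tau(\tilde w))\ge m/(p-1)$, then some $\tilde y*\tilde w$ is $(m-1)$-generic.*
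3. *If $\tilde w,\tilde w'$ are 1-generic and give isomorphic types, then $\tilde w'\in\Omega*\tilde w$. If also $\tilde w'\in\tilde wW_a$, then $\tilde w'=\tilde w$.*

*Proof.* Put $c=m/(p-1)$. Let $D$ be the region of the plane where $c\le\langle y,\alpha^\vee\rangle\le1-c$ for all $\alpha>0$.

(1) The region $D$ contains $\mu/p$. The contraction $y\mapsto(\mu+s\pi y)/p$ preserves $D$, since $(m+1-(1-c))/p=c$. So its fixed point $x$ lies in $D$.

(2) Move $x$ into $A_0$, hence into $D$. Now $\mu=px-s\pi x$, and $pc-(1-c)>m-1$. This gives both required inequalities.

(3) We have $x'=x(\tilde w')=\tilde y\,x(\tilde w)$ for some $\tilde y$, which lies in $\Omega$ by (1). Both $\tilde w'$ and $\tilde y*\tilde w$ send $\pi x'$ to $px'$. Since $\pi x'$ has trivial stabilizer, they are equal. If $\tilde w'\in\tilde wW_a$, then $p-\pi$ kills $\tilde y\in\mathbb Z^{\mathcal J}$, so $\tilde y$ is trivial. ∎

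In particular, a tame 1-generic $\bar\rho$ has distinct inertial characters, so it is semisimple.

#### 2.2.2. Serre weights

Fix a tame 9-generic $\bar\rho$ and a 9-generic element $\tilde w(\bar\rho)$ giving its inertial type. This forces $p\ge41$.

For an alcove $C$, let $\tilde w_C$ be the element of $\tilde w(\bar\rho)t_{-\eta}W_a$ that sends $A_0$ to $C$, and put $\tau_C=\tau(\tilde w_C)$. Call $C$ *admissible* if $\tilde w_C^{-1}\tilde w(\bar\rho)\in\mathrm{Adm}(\eta)$. In that case $\tilde w_C$ is 6-generic.

Let $\omega\in(\mathbb Z^2\cap pA_0)^{\mathcal J}$ and $i\in\{0,1,2,3\}^{\mathcal J}$. Lift $\omega$ to $X^*(T)^{\mathcal J}$. Let $\tilde u$ be the element with $\tilde uA_0=A_i$ and $t_\omega\tilde u\in\tilde w(\bar\rho)W_a$, and set
$$F(\omega,i)=F_{(\tilde u,\omega)}=F\big(\pi^{-1}(\tilde u)\cdot(\omega-\eta)\big),$$
using the $p$-dot action. This does not depend on the lift, and distinct pairs $(\omega,i)$ give distinct weights [MLM, §2.2].

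**Lemma 2.2.**

1. *If $\tilde w_C$ is 3-generic, then $\mathrm{JH}(\tilde w_C)=\{F(\omega,i):C\subset\omega+\Sigma_{3-i}\}$.*
2. *$W^?(\bar\rho)=\{F(\omega,i):\tilde w(\bar\rho)A_0\subset\omega+\Sigma_i\}$.*
3. *If $F(\omega,i)\in W^?(\bar\rho)$ and $C\subset\omega+\Sigma_{3-i}$, then $\tilde w_C$ is 6-generic.*

*Proof.* By [DLR, Theorem 1.1], $\mathrm{JH}(\tilde w_C)$ consists of the $F_{(\tilde u,\omega)}$ such that $\tilde w_C\in t_\omega W\tilde u_2$ for a dominant $\tilde u_2\uparrow\tilde w_h\tilde u$. By [MLM, Proposition 2.6.2], $W^?(\bar\rho)$ consists of the $F_{(\tilde u,\omega)}$ such that $\tilde w(\bar\rho)\in t_\omega W\tilde u_1$ for a dominant $\tilde u_1\uparrow\tilde u$. These are (1) and (2).

In (3), the value of $h$ on $\tilde w_C(0)-\tilde w(\bar\rho)(0)$ is at most
$$h_{\tilde u_1(0)}+h_{\tilde u_2(0)}\le h_{\tilde u(0)}+h_{\eta-\tilde u(0)}=3.\qquad∎$$

We say that $F(\omega,i)$ is *outer* for $C$ if $C\subset\omega+WA_{3-i}$.

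**Lemma 2.3.** *Let $\mathcal W\subset W^?(\bar\rho)$ be nonempty. Suppose that whenever $\tilde w_C$ is 6-generic and $\mathrm{JH}(\tilde w_C)$ meets $\mathcal W$, every element of $W^?(\bar\rho)$ that is outer for $C$ lies in $\mathcal W$. Then $\mathcal W=W^?(\bar\rho)$.*

*Proof.* The set $W^?(\bar\rho)$ is a product over $\mathcal J$. We change one component of $(\omega,i)$ at a time, choosing the other components of $C$ in $\omega+WA_{3-i}$. So we may suppose $|\mathcal J|=1$. After applying $\tilde w(\bar\rho)^{-1}$ to the plane, the pairs in Lemma 2.2(2) are as follows.

| $\omega$ | $i$ |
|---|---|
| $(0,0),\ (1,0)$ | $0,1,2,3$ |
| $(0,1),\ (1,1)$ | $1,2,3$ |
| $(0,-1),\ (1,-1)$ | $2,3$ |
| $(-1,1),\ (2,1)$ | $3$ |

Suppose that $(\omega,i)$ lies in $\mathcal W$. By Lemma 2.2, the hypothesis applies to every alcove with vertex $\omega$. So a listed pair $(\omega',i')$ lies in $\mathcal W$ as soon as $\omega-\omega'$ is $W$-conjugate to a vertex of $A_{3-i'}$.

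The point $(1,0)$ is a vertex of $A_0$, $A_1$ and $A_2$, and the eight listed points are connected by unit steps. This gives all listed pairs with $i'\ge1$. The point $(1,1)$ is a vertex of $A_3$, so the diagonal steps $(1,1)\to(0,0)$ and $(0,1)\to(1,0)$ give the remaining two. ∎

## 3. Local models

In this section $K/\mathbb Q_p$ is unramified of degree $f$. Statements about several places are obtained one place at a time.

### 3.1. Background

Let $\mathcal X$ be the Emerton–Gee stack for $\mathrm{GSp}_4$. The irreducible components $\mathcal C_\sigma$ of $\mathcal X_{\rm red}$ have dimension $4f$ and are indexed by Serre weights. The potentially crystalline substack $\mathcal X^{\eta,\tau}$ has versal ring $R^{\eta,\tau}_{\bar\rho}$ at $\bar\rho$, and its reduced special fiber is a union of some of the $\mathcal C_\sigma$ [Lee, §4.1].

#### 3.1.1. Breuil–Kisin modules

For a ring $S$, let $\mathfrak I(S)\subset\mathrm{Mat}_4(S[v])$ be the ring of matrices that are upper triangular modulo $v$. Put $A'=dA/dv$ and $A^\dagger=J^{-1}A^{\mathsf T}J$, so that $A^\dagger_{ki}=\pm A_{5-i,5-k}$.

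Let $\tilde z=wt_\nu$ with $\nu_1+\nu_4=3$. View $w$ as a signed permutation matrix in $\mathrm{Sp}_4(\mathbb Z)$, and $\tilde z$ as the matrix $wv^\nu$. For $t\in S$, consider two conditions on a matrix $A$:

- **(U1)** $A\in\mathfrak I(S)$ and $A^\dagger A=(v+t)^3$.
- **(U2)** $Av^{-\nu}w^{-1}$ has entries in $S[v^{-1}]$ and is lower unipotent modulo $v^{-1}$.

Condition (U2) only concerns degrees and leading coefficients, so $v$ may be replaced in it by $v+t$. We write $(t_\nu w)^*=w^{-1}t_\nu$.

**Proposition 3.1** ([Ki], [MLM], [Lee]). *Let $\tilde w=t_\mu s$ be 5-generic and $\tau=\tau(\tilde w)$. Let $\bar\rho$ be semisimple with $R^{\eta,\tau}_{\bar\rho}\ne0$. Then $\bar\rho|_{I_K}$ is the reduction of $\tau(\tilde w\tilde a)$ for some $\tilde a\in\mathrm{Adm}(\eta)$, and there is a complete Noetherian local $\mathcal O$-algebra $R$ with the following properties.*

1. *$R$ and $R^{\eta,\tau}_{\bar\rho}$ become isomorphic after adjoining formal variables. The ring $R$ is reduced, $\mathcal O$-flat and equidimensional of dimension $7f+1$.*
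2. *$R$ is topologically generated by the coordinates of elements $D^{(j)}\in T^\vee(R)$ and the coefficients of matrices $A^{(j)}$, for $j\in\mathcal J$. Each $A^{(j)}$ satisfies (U1) and (U2) with $t=p$ and $\tilde z=\tilde a_j^*$, and reduces to $\tilde a_j^*$ modulo $\mathfrak m_R$.*
3. *Put $\Phi_j=D^{(j)}A^{(j)}s_j^{-1}v^{\mu_j}$ and $\varphi(v)=v^p$. At every point $R\to\overline{\mathbb Q}_p$ there are $\Gamma_j\in\mathrm{Mat}_4(\overline{\mathbb Q}_p[[v]])$, upper triangular modulo $v$, with*
$$\Gamma_j\Phi_j=v\Phi_j'+p\,\Phi_j\,\varphi(\Gamma_{j-1}).\tag{3.1}$$
*The product of $\Gamma_j$ with $\lambda=\prod_{n\ge0}(1+v^{p^n}/p)$ converges on the open unit disc.*

Here $R$ is a completed local ring of the $T^{\vee,\mathcal J}$-torsor of gauge bases over $\mathcal X^{\eta,\tau}$ [Lee, Theorem 4.2.17, Proposition 4.4.2]. The form of the residual matrices for semisimple $\bar\rho$ is [MLM, Proposition 5.5.7]. The $\Phi_j$ are the Frobenius matrices once descent data are removed. Up to a constant, $\lambda\Gamma_j$ is the matrix of Kisin's operator $N_\nabla$ in the same basis, and (3.1) is its commutation with Frobenius; see [Ki, §1] and [MLM, §§5.4, 7.1].

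#### 3.1.2. Irreducible components

The *shape* of a mod $p$ Breuil–Kisin module is the Iwahori double coset of its partial Frobenius matrices. It can only decrease under specialization.

**Proposition 3.2** ([Lee, Theorem 4.5.4, Corollary 3.7.2, Theorem A.4]). *Let $\tilde w$ be 6-generic, and let $\mathcal C_\sigma\subset\mathcal X^{\eta,\tau(\tilde w)}$.*

1. *The generic shape on $\mathcal C_\sigma$ has the form $(\tilde u_2^{-1}w_0\tilde u)^*$, with $\tilde u$ restricted, $\tilde u_2$ dominant and $\tilde u_2\uparrow\tilde w_h\tilde u$. For any such expression, $\sigma=F_{(\tilde u,\tilde w\tilde u_2^{-1}(0))}$. In particular $\sigma\in\mathrm{JH}(\tilde w)$.*
2. *If $\bar\rho$ is tame and 9-generic and $\sigma\in W^?(\bar\rho)$, then $\bar\rho\in\mathcal C_\sigma$.*

**Lemma 3.3.** *If $\tilde w_C$ is 6-generic and $\sigma$ is outer for $C$, then $\mathcal C_\sigma\subset\mathcal X^{\eta,\tau_C}$.*

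*Proof.* For an outer weight we have $\tilde u_2=\tilde w_h\tilde u$, so $\tilde u_2^{-1}w_0\tilde u=t_\nu$ with $\nu\in W\eta$.

Take the Breuil–Kisin module over $\mathcal O$ of type $\tau_C$ with partial Frobenius matrices $(v+p)^{\nu_j}$. After an unramified base change it is a sum of rank one modules, so it satisfies the monodromy condition. It therefore gives a point of $\mathcal X^{\eta,\tau_C}$ [Lee, Proposition 4.4.2], whose reduction has shape $t_\nu$.

Since $t_\nu$ is maximal in $\mathrm{Adm}(\eta)$, a component through this point has generic shape $t_\nu$. That component is $\mathcal C_\sigma$ by Proposition 3.2(1). ∎

### 3.2. The monodromy condition

For a constant diagonal matrix $\mathbf a$, put
$$P(A,\mathbf a)=(vA'+A\mathbf a)A^\dagger.$$
This lies in $\mathfrak I(S)$ when $A$ does. In the setting of Proposition 3.1, define $\mathbf a_j\in\mathbb Z_{(p)}^4$ by the equations $\mathbf a_j=s_j^{-1}(\mu_j+p\mathbf a_{j-1})$, and let $P_j=P(A^{(j)},\mathbf a_j)$.

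**Lemma 3.4.** *We have $P_j(-p)\in p^4\mathrm{Mat}_4(R)$ and $P_j'(-p)\in p^3\mathrm{Mat}_4(R)$.*

*Proof.* By 5-genericity, $\mathrm{Ad}(v^{\mu_j})$ multiplies entries above the diagonal by powers $v^n$ with $n\ge6$. It multiplies the other entries by powers with $n\ge6-p$.

Put $B_j=D^{(j)}A^{(j)}$. At a point $R\to\overline{\mathbb Q}_p$, equation (3.1) reads
$$\Gamma_j=(vB_j'+B_jH_j)B_j^{-1},\qquad H_j=\mathrm{Ad}(s_j^{-1})\big(\mu_j+p\,\mathrm{Ad}(v^{\mu_j})\varphi(\Gamma_{j-1})\big).$$
Thus $H_j(0)$ is diagonal and equals the diagonal part of $\Gamma_j(0)$. It follows that $H_j(0)=\mathbf a_j$. So $\epsilon=(H_j-\mathbf a_j)_j$ is a fixed point of the map $\Theta$ given by
$$\Theta(\epsilon)_{j+1}=p\,\mathrm{Ad}(s_{j+1}^{-1}v^{\mu_{j+1}})\,\varphi(X_j),\qquad X_j=\big(vB_j'+[B_j,\mathbf a_j]+B_j\epsilon_j\big)B_j^{-1}.$$

The same formula defines a self-map of $v\mathrm{Mat}_4(R[1/p][[v]])^{\mathcal J}$, because $X_j$ is strictly upper triangular modulo $v$. It turns a congruence modulo $v^n$ into one modulo $v^{pn-p+6}$. So it has a unique fixed point $\epsilon$, which specializes to the fixed point above at every point of $R$.

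Let $\Lambda=\{\sum c_nv^n:c_n\in p^{-\lfloor n/p\rfloor}R\}$. We claim that
$$\epsilon_j\in p^{-2}v^6\,\mathrm{Mat}_4(\Lambda).\tag{3.2}$$
This condition is $v$-adically closed, so it is enough to check that $\Theta$ preserves it. Suppose it holds. Then $\epsilon_j$ has entries in $vR[[v/p]]$. We also have
$$p^3B_j^{-1}=(1+v/p)^{-3}(A^{(j)})^\dagger(D^{(j)})^{-1}.$$
So $p^3X_j$ has entries in $R[[v/p]]$, and those on or below the diagonal lie in $vR[[v/p]]$. Their images under $\varphi$ lie in $\Lambda$ and $v^p\Lambda$ respectively. The first paragraph now gives (3.2) for $\Theta(\epsilon)$.

Elements of $\Lambda$ converge for $|v|<|p|^{1/p}$, and their values and first derivatives at $-p$ lie in $R$. Hence $\epsilon_j(-p)$ is divisible by $p^4$, and $\epsilon_j'(-p)$ by $p^3$.

At every point of $R$, $\Gamma_j$ has at most a simple pole at $v=-p$. So
$$P_j+A^{(j)}\epsilon_j(A^{(j)})^\dagger=(v+p)^3\,\mathrm{Ad}(D^{(j)})^{-1}\Gamma_j$$
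vanishes there to order at least 2. Since $R$ is reduced and flat, the left side vanishes to that order over $R$. The lemma follows. ∎

### 3.3. Equal characteristic

Fix one embedding. Let $\tilde z$ be as in §3.1.1, and let $\mathbf a=s_j^{-1}(\mu_j)$, viewed as a diagonal matrix. For every root $\alpha$ of $G^\vee$, the integer $\alpha(\mathbf a)$ is not congruent modulo $p$ to any integer in $[-5,5]$.

Let $\mathcal U$ be the affine $\mathbb F[t]$-scheme of matrices $A$ satisfying (U1), (U2) and

- **(U3)** $P(A,\mathbf a)\in(v+t)^2\,\mathfrak I(S)$.

Let $Y$ be the variety of pairs $V_0\subset V_1$ of subspaces of the standard symplectic space, with $V_1$ Lagrangian. It is the disjoint union of the full flag variety, of dimension 4, and two Lagrangian Grassmannians, of dimension 3.

**Proposition 3.5.**

1. *There is a monomorphism $\mathcal U[1/t]\to\mathbb G_m\times Y$ over $\mathbb G_m=\mathrm{Spec}\,\mathbb F[t^{\pm1}]$.*
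2. *The fiber of $\mathcal U$ at $t=0$ has dimension at most 4.*

*Proof.* (1) Let $A\in\mathcal U(S)$ with $t\in S^\times$. Put $z=v+t$, so that $v$ is a unit in $S[[z]]$. Let $L\subset S[[z]]^4$ be the row span of $B=Av^{\mathbf a}$. By (U1), $L$ contains $z^3S[[z]]^4$. Since $\det A=z^6$, the matrix $A$ stays injective after any base change. So $S[[z]]^4/L$ is locally free of rank 6 over $S$.

We have $vB'B^{-1}=z^{-3}P(A,\mathbf a)$. Hence (U3) shows that $L$ is stable under $z\,d/dz$. Modulo $z^3$ this operator is diagonal with eigenvalues $0,1,2$, whose differences are units. Therefore
$$L=V_0\oplus zV_1\oplus z^2V_2\oplus z^3S[[z]]^4,$$
where $V_0\subset V_1\subset V_2$ are direct summands of $S^4$ with ranks adding up to 6.

Since $BJB^{\mathsf T}\equiv0\pmod{z^3}$, the module $V_1$ is isotropic and $V_2\subset V_0^\perp$. Counting ranks, $V_1$ is Lagrangian and $V_2=V_0^\perp$. So $(V_0,V_1)\in Y(S)$, and this pair determines $L$.

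Suppose that $A$ and $\hat A$ give the same $L$. Then $g=\hat AA^{-1}$ has entries in $S[[z]]$. By (U1) and (U2), it has entries in $S[z^{-1}]$ and is lower unipotent modulo $z^{-1}$. So $g$ is constant and lower unipotent. It is upper triangular at $v=0$, so $g=1$.

(2) Work over $\overline{\mathbb F}$. Let $\mathcal I\subset G^\vee(\overline{\mathbb F}[[v]])$ be the upper triangular Iwahori subgroup. Let $\mathcal I^-\subset G^\vee(\overline{\mathbb F}[v^{-1}])$ be the group of elements that are lower unipotent modulo $v^{-1}$.

Since $\mathcal I\cap\mathcal I^-=1$, the map $A\mapsto\mathcal IA$ is injective on the fiber. Its image lies in the finitely many cells $\mathcal I\backslash\mathcal I\tilde y\mathcal I$ for which the monomial matrix $\tilde y$ has exponents in $[0,3]$. Condition (U3) says that
$$\Gamma(A):=vA'A^{-1}+A\mathbf aA^{-1}\in v^{-1}\mathrm{Lie}\,\mathcal I,$$
and this depends only on $\mathcal IA$.

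The cell of $\tilde y$ is parametrized by $n\mapsto\mathcal I\tilde yn$, for $n$ in the unipotent group $N=\mathcal I\cap\tilde y^{-1}\mathcal I^-\tilde y$. Its Lie algebra $\mathfrak n$ is a sum of affine root lines $v^k\mathfrak g_\alpha$ with $0\le k\le3$. Opposite roots cannot both occur: $v^k\mathfrak g_\alpha$ and $v^l\mathfrak g_{-\alpha}$ would force both $k+l\ge1$ and $k+l\le-1$.

Define $\gamma:N\to\mathfrak n$ by $\gamma(n)=\Gamma(n)-\mathbf a$. On the cell, our condition becomes
$$\gamma(n)\in\mathfrak n\cap\mathrm{Ad}(\tilde y)^{-1}(v^{-1}\mathrm{Lie}\,\mathcal I).$$
The space $\mathrm{Lie}\,\mathcal I^-\cap v^{-1}\mathrm{Lie}\,\mathcal I$ contains just one affine root line for each root. So the subspace on the right has dimension at most 4.

The differential of $\gamma$ at $n$ is $X\mapsto vX'+[X,\mathbf a+\gamma(n)]$. It is triangular with respect to the height of affine roots, with nonzero diagonal entries $k-\alpha(\mathbf a)$. So $\gamma$ is étale, and the preimage of the subspace has dimension at most 4. ∎

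### 3.4. Applications to deformation rings

#### 3.4.1. Tangent cones

Let $R$ be a Noetherian local ring with residue field $\mathbb F$. Choose generators of $\mathfrak m_R$ and give them positive integer weights. Let $\mathrm{Fil}^n$ be the ideal generated by the monomials of weight at least $n$, and let $\mathrm{gr}\,R$ be the associated graded ring. The next lemma is a weighted form of the classical additivity of multiplicities.

**Lemma 3.6.** *Let $D=\dim R$, and let $\mathsf S\to\mathrm{gr}\,R$ be a surjection of finitely generated, positively graded $\mathbb F$-algebras with $\dim\mathsf S\le D$. Suppose that $\mathrm{Spec}\,\mathsf S$ has at most one component of dimension $D$, and is generically reduced along it. Then $\mathrm{Spec}\,R$ has exactly one component of dimension $D$.*

*Proof.* For a proper ideal $I$, let $\ell_I(n)$ be the length of $R/(I+\mathrm{Fil}^n)$. If $c$ is the largest weight, then $\mathfrak m_R^n\subset\mathrm{Fil}^n\subset\mathfrak m_R^{\lceil n/c\rceil}$. So $\ell_I(n)$ has order of growth $n^{\dim R/I}$, and $\dim\mathrm{gr}(R/I)=\dim R/I$.

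In particular $\mathsf S$ does have a prime $\mathfrak P$ of dimension $D$. Put $H(n)=\sum_{k<n}\dim_{\mathbb F}(\mathsf S/\mathfrak P)_k$, which has order of growth $n^D$. By hypothesis the module $\mathfrak P$ has dimension less than $D$, so
$$\ell_0(n)\le H(n)+O(n^{D-1}).$$
If $\mathfrak p\subset R$ is a prime of dimension $D$, then $\mathrm{gr}(R/\mathfrak p)$ is a $D$-dimensional quotient of $\mathsf S$. It therefore surjects onto $\mathsf S/\mathfrak P$, so $\ell_{\mathfrak p}(n)\ge H(n)$.

Suppose $\mathfrak q$ is a second such prime. Tensor the exact sequence $R\to R/\mathfrak p\oplus R/\mathfrak q\to R/(\mathfrak p+\mathfrak q)\to0$ with $R/\mathrm{Fil}^n$. This gives
$$2H(n)\le\ell_{\mathfrak p}(n)+\ell_{\mathfrak q}(n)\le\ell_0(n)+\ell_{\mathfrak p+\mathfrak q}(n)\le H(n)+O(n^{D-1}),$$
a contradiction. ∎

By rescaling, the lemma also applies to positive rational weights.

#### 3.4.2. Proof of Theorem 1.2

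Let $R$ be as in Proposition 3.1. It is reduced and equidimensional, so it suffices to show that it has only one component of dimension $7f+1$.

*The weights.* Give $\varpi$ the weight for which $p$ has weight 1. Give weight 1 to the $3f$ coordinates of the $D^{(j)}$, after subtracting the Teichmüller lifts of their residues. For $A=A^{(j)}$ and $\tilde a_j^*=wt_\nu$, give the coefficient of $v^n$ in $A_{ik}$ the weight
$$\nu_k-n+\frac{i-w(k)}4 .$$
By (U2), the coefficients of negative weight vanish, and those of weight zero are $\pm1$. The others lie in $\mathfrak m_R$, since $A\equiv wv^\nu$. We have thus chosen generators of $\mathfrak m_R$ with positive weights.

*The relations.* Give $v$ and $t$ weight 1. As a polynomial in $v$ and the coefficients, $A_{ik}$ is homogeneous of weight $\nu_k+(i-w(k))/4$. Likewise $A^\dagger_{ki}$ is homogeneous of weight $3-\nu_k+(w(k)-i)/4$. So the equations (U1) are homogeneous. They therefore hold in $\mathrm{gr}\,R$, with $t$ the class of $p$.

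The entry $P_{ik}$ of $P=P_j$ is homogeneous of weight $3+(i-k)/4$. Put $Q_{ik}=P_{ik}$ for $i\le k$, and $Q_{ik}=P_{ik}/v$ for $i>k$. Condition (U3) consists of the equations $Q_{ik}(-t)=Q_{ik}'(-t)=0$. Lemma 3.4 and the flatness of $R$ give the following.

| Element of $R$ | Weight | Divisible by |
|---|---|---|
| $Q_{ik}(-p)$, $i\le k$ | $\le3$ | $p^4$ |
| $Q'_{ik}(-p)$, $i\le k$ | $\le2$ | $p^3$ |
| $Q_{ik}(-p)$, $i>k$ | $<3$ | $p^3$ |
| $Q'_{ik}(-p)$, $i>k$ | $<2$ | $p^2$ |

In each row the element lies in a step of the filtration strictly beyond its weight. Hence (U3) holds in $\mathrm{gr}\,R$, with $\mathbf a_j$ replaced by its reduction $s_j^{-1}(\mu_j)$.

*The conclusion.* We have $\mathrm{gr}\,\mathcal O=\mathbb F[y]$, where $y$ is the class of $\varpi$ and $t$ is a unit times a power of $y$. Let $\mathcal U_j$ be the base change to $\mathbb F[y]$ of the scheme of §3.3 for the embedding $j$. We have shown that $\mathrm{gr}\,R$ is a graded quotient of the coordinate ring $\mathsf S$ of
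$$\mathbb A^{3f}\times\prod_{j\in\mathcal J}\mathcal U_j,$$
where the product of the $\mathcal U_j$ is taken over $\mathbb F[y]$.

By Proposition 3.5, the locus $y=0$ has dimension at most $7f$, and its complement maps by a monomorphism to $\mathbb A^{3f}\times\mathbb G_m\times Y^{\mathcal J}$. This target is smooth. It has one component of dimension $7f+1$, and its other components are smaller.

The fiber of a monomorphism over a point is either empty or isomorphic to that point. So $\dim\mathsf S\le7f+1$, there is at most one prime of $\mathsf S$ of dimension $7f+1$, and the local ring at such a prime is a field. Lemma 3.6 finishes the proof. ∎

The theorem holds for every large $E$, so a nonzero $R^{\eta,\tau}_{\bar\rho}[1/p]$ is geometrically irreducible.

#### 3.4.3. Types of lifts

**Lemma 3.7.** *Suppose that a tame $\bar\rho$ has a potentially semistable lift of type $(\eta,\tau)$, with $\tau$ tame. Then $\delta(\tau)\ge\delta(\bar\rho|_{I_K})-3/(p-1)$.*

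*Proof.* Enlarge $K$ to an unramified extension of sufficiently divisible degree $n$ over $\mathbb Q_p$, and put $e=p^n-1$. Then $\bar\rho$ is an iterated extension of characters, and the lift is semistable over $L=K((-p)^{1/e})$.

The Breuil–Kisin module $\mathfrak M$ of the lift over $L$, in the variable $u$, has height at most 3 [Ki]. It carries descent data to $K$, acting on each $\mathfrak M^{(j)}/u$ through $\tau^\vee$. The flag of $\bar\rho$ induces a filtration of $\mathfrak M/\varpi$ whose graded pieces have rank one and height at most 3.

Choose generators $m_j$ of one piece that are eigenvectors for the descent data, say with characters $\bar\theta_j^{-1}$. Up to units, $\varphi(m_{j-1})=u^{r_j}m_j$ with $0\le r_j\le3e$. Solve $pc_{j-1}=r_j+c_j$. The $c_j$ lie in $[0,3e/(p-1)]$, and they are integers because $\varphi$ commutes with the descent data.

Frobenius permutes the elements $u^{-c_j}m_j$ up to units. So the piece gives the inertial character $\bar\theta_j\xi_j^{c_j}$, where $\xi_j$ is the fundamental character acting on $u$ in the $j$-th component.

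Now fix $j$ and vary the piece. We see that the four characters of $\bar\rho|_{I_K}$ are obtained from those of $\bar\tau$ by multiplying by powers $\xi_j^c$ with $0\le c\le3e/(p-1)$. This holds for every $j$, which proves the lemma. ∎

**Corollary 3.8.** *Let $\bar\rho$ be as in §2.2.2, and suppose it has a potentially semistable lift of type $(\eta,\tau(\tilde w))$. Then the $*$-orbit of $\tilde w$ contains $\tilde w_C$ for an admissible $C$. If $\tilde w=\tilde w_{C'}$ is 1-generic, then $C'$ is admissible.*

*Proof.* Lemmas 2.1(1) and 3.7 give $\delta(\tau(\tilde w))\ge6/(p-1)$. So the orbit contains a 5-generic element $\tilde w'$. The type has distinct characters, so the lift is potentially crystalline.

By Proposition 3.1, the inertial type of $\bar\rho$ is given by a 2-generic element $\tilde w'\tilde a$ with $\tilde a\in\mathrm{Adm}(\eta)$. By Lemma 2.1(3), there is $\tilde y\in\Omega$ with
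$$\tilde w(\bar\rho)=\tilde y*(\tilde w'\tilde a)=(\tilde y*\tilde w')\,\pi(\tilde y)\tilde a\pi(\tilde y)^{-1}.$$
So $\tilde y*\tilde w'=\tilde w_C$ with $C$ admissible. In the last assertion, Lemma 2.1(3) gives $C'=C$. ∎

## 4. Applications

### 4.1. Global setup

Let $\bar r$ be as in Theorem 1.1, and put $\bar\rho=(\bar r|_{G_{F_v}})_{v\mid p}$. Let $\chi$ be the Teichmüller lift of the totally even character $\mathrm{sim}(\bar r)\bar\varepsilon^{-3}$, and put $\psi=\chi\varepsilon^3$. We view $\chi$ as a character of the center $Z=\mathbb A_F^{\infty,\times}$ that is trivial on $F^\times$.

For any neat level $U$, consider the orbifold $X_U=\mathrm{Sh}_U(\mathbb C)/Z$. Its isotropy groups are finite subgroups of $\mathrm{PGSp}_4(F)\subset\mathrm{GL}_5(F)$. They have order prime to $p$, because $[F(\zeta_p):F]=p-1>5$.

Let $V$ be a smooth $U$-module, finitely generated over $\mathcal O$, with central character $\chi$. Its Pontryagin dual $V^\vee$ defines a local system on $X_U$. Omitting from the Hecke algebra the places where $U$ or $V$ ramifies, put
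$$M_U(V)=H^{3d}(X_U,V^\vee)_{\mathfrak m}^\vee .$$

**Proposition 4.1.** *The functor $M_U$ is exact. If $U$ is as in §1.1, then $\sigma\in W_U(\bar r)$ if and only if $\sigma$ has central character $\bar\chi$ and $M_U(\sigma)\ne0$.*

*Proof.* We use [YZ, Theorem 1.5], which extends [HL]. Suppose that an odd prime $\ell$ splits completely in $F$ and lies outside the omitted set. Suppose also that, for each $v\mid\ell$, no two eigenvalues of $\bar r(\mathrm{Frob}_v)$ have ratio $\ell$. Then, as $p>4$, we have $H^i(\mathrm{Sh}_U,\mathbb F)_{\mathfrak m}=0$ for $i<3d$ and $H^i_c(\mathrm{Sh}_U,\mathbb F)_{\mathfrak m}=0$ for $i>3d$.

Such primes exist. Take an element $\gamma\in G_{\mathbb Q}$ of an inertia group at $p$ that generates its tame quotient. Every conjugate of $\gamma$ lies in $G_F$ and generates tame inertia at a place above $p$. Since $\bar\rho$ has depth greater than $1/(p-1)$, no ratio of its inertial characters is $\bar\varepsilon$. By Chebotarev, choose $\ell$ with Frobenius $\gamma$ in the Galois closure over $\mathbb Q$ of $\overline F^{\ker\bar r}(\zeta_p)$.

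Hecke eigensystems in the Borel–Serre boundary come from the Levi subgroups $\mathrm{GL}_2\times\mathrm{GL}_1$ and $T$. They have reducible Galois representations, by [Sch] and the argument of [NT, §4]. So ordinary and compactly supported cohomology agree at $\mathfrak m$, and both are concentrated in degree $3d$.

For finite $V$, apply this at a level $U'\lhd U$ acting trivially on $V$. Both $\mathrm{Sh}_U$ and $X_U$ are quotients of $\mathrm{Sh}_{U'}$ by finite groups with stabilizers of order prime to $p$. Their cohomology is therefore computed both by derived invariants and by derived coinvariants. So it too is concentrated in degree $3d$. This proves exactness, after passing to limits for general $V$.

It also identifies $M_U(\sigma)^\vee$ with the $\bar\chi$-eigenspace of $Z$ in $H^{3d}(\mathrm{Sh}_U,\mathcal F_{\sigma^\vee})_{\mathfrak m}$. The central Hecke operators show that $\bar\chi$ is the only possible eigencharacter on that space. This gives the last claim. ∎

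If $V$ is $\mathcal O$-free, then so is $M_U(V)$. Its generic fiber is described by the cuspidal representations $\Pi$ of trivial cohomological weight and central character $\chi$ with $\bar r_\Pi\cong\bar r$ and $\mathrm{Hom}_U(V,\Pi^\infty)\ne0$. The representations $r_\Pi$ have similitude $\psi$ and Hodge type $\eta$, and they satisfy local-global compatibility ([Mok], [GT]; see [Lee, Proposition 5.3.3]).

If $V$ is a lattice in $\sigma(\tilde w)$, then $r_\Pi$ has inertial type $\tau(\tilde w)$ above $p$ in each of the following cases.

- The element $\tilde w$ is 1-generic. This is [Lee, Theorem 2.4.1]. Here $r_\Pi$ is potentially crystalline, since the type has distinct characters.
- We have $\tilde w=t_\lambda$. Then $\Pi_p$ has an Iwahori eigenvector with character $[\lambda]$, so it is a constituent of a principal series induced from an extension of $[\lambda]$. The claim follows from [BCGP, §2.4].

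### 4.2. Patching functors

**Definition 4.2.** Let $R^p$ be a complete Noetherian local flat $\mathcal O$-algebra with residue field $\mathbb F$, whose generic fiber has geometrically irreducible components. A *patching functor* for $\bar\rho$ is an exact $\mathcal O$-linear functor $M_\infty$ from finitely generated $\mathcal O[\mathrm G]$-modules to finitely generated $R^\square_{\bar\rho}\widehat\otimes R^p$-modules, with the following properties.

- **(P1)** If $\tilde w$ is 1-generic and $V$ is a lattice in $\sigma(\tilde w)$, the support of $M_\infty(V)$ is a union of irreducible components of $\mathrm{Spec}(R^{\eta,\tau(\tilde w)}_{\bar\rho}\widehat\otimes R^p)$.
- **(P2)** If $M_\infty(F(\lambda))\ne0$, then $\bar\rho$ has a potentially semistable lift of type $(\eta,\tau(t_\lambda))$.

Write $W_\infty$ for the set of Serre weights $\sigma$ with $M_\infty(\sigma)\ne0$.

**Theorem 4.3.** *If $\bar\rho$ is tame and 9-generic, then $W_\infty$ is empty or equal to $W^?(\bar\rho)$.*

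We begin with the upper bound.

**Proposition 4.4.** *Under the same hypothesis, $W_\infty\subset W^?(\bar\rho)$.*

*Proof.* Let $\sigma=F(\lambda)\in W_\infty$. It is a constituent of the reduction of the principal series $\sigma(t_\lambda)$. By (P2) and Corollary 3.8, this principal series is $\sigma(\tilde w_C)$ for an admissible $C$. By Lemma 2.2(1), we can write $\sigma=F(\omega,i)=F_{(\tilde u,\omega)}$ with $C\subset\omega+\Sigma_{3-i}$.

We claim that every alcove of $\omega+\Sigma_{3-i}$ is admissible. Using galleries, it suffices to treat an alcove $C'$ of this region adjacent to an admissible one. A simple affine reflection moves the origin by zero or by a root, and $h=2$ on roots. So $\tilde w_{C'}$ is 4-generic, and $\sigma\in\mathrm{JH}(\tilde w_{C'})$ by Lemma 2.2(1). Exactness and (P1) give $R^{\eta,\tau_{C'}}_{\bar\rho}\ne0$. By Corollary 3.8, $C'$ is admissible.

Now write $\tilde w(\bar\rho)=t_\omega w\tilde u_1$ with $w\in W$ and $\tilde u_1$ dominant. The alcove $C'=\omega+ww_0A_{3-i}$ has $\tilde w_{C'}=t_\omega ww_0\tilde w_h\tilde u$. Its admissibility says that
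$$(\tilde w_h\tilde u)^{-1}w_0\tilde u_1\in\mathrm{Adm}(\eta).$$
By (2.1), $\tilde u_1\uparrow\tilde u$. Hence $\sigma\in W^?(\bar\rho)$. ∎

*Proof of Theorem 4.3.* Let $\mathcal S(\sigma)\subset\mathrm{Spec}\,R^\square_{\bar\rho}/\varpi$ be the support of $M_\infty(\sigma)/\mathfrak m_{R^p}$. It is nonempty exactly when $\sigma\in W_\infty$.

Let $\tilde w_C$ be 6-generic. By Theorem 1.2 and [BLGHT, Lemma 3.3], each component of $\mathrm{Spec}(R^{\eta,\tau_C}_{\bar\rho}\widehat\otimes R^p)$ is cut out by a minimal prime of $R^p$. So each contains the whole fiber over $\mathfrak m_{R^p}$. By (P1) and exactness,
$$\bigcup_{\kappa\in\mathrm{JH}(\tilde w_C)}\mathcal S(\kappa)\quad\text{is empty or equals}\quad\mathrm{Spec}\,R^{\eta,\tau_C}_{\bar\rho}/\varpi.\tag{4.1}$$

We check the hypothesis of Lemma 2.3 for $\mathcal W=W_\infty$. Suppose that $\mathrm{JH}(\tilde w_C)$ meets $W_\infty$, and that $\sigma=F(\omega,i)\in W^?(\bar\rho)$ is outer for $C$.

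By Lemma 3.3 and Proposition 3.2(2), we have $\bar\rho_v\in\mathcal C_{\sigma_v}\subset\mathcal X^{\eta,\tau_{C,v}}$ for each $v\mid p$. Let $\mathfrak p$ be a generic point of the pullback of $\prod_v\mathcal C_{\sigma_v}$ to $\mathrm{Spec}\,R^\square_{\bar\rho}$. Versal morphisms are flat, so $\mathfrak p$ maps to the generic point of each $\mathcal C_{\sigma_v}$. Thus, for any $\tau$, the point $\mathfrak p$ lies in $\mathrm{Spec}\,R^{\eta,\tau}_{\bar\rho}$ if and only if $\mathcal C_{\sigma_v}\subset\mathcal X^{\eta,\tau_v}$ for all $v$.

By (4.1), $\mathfrak p\in\mathcal S(\kappa)$ for some $\kappa=F(\omega',i')\in\mathrm{JH}(\tilde w_C)$. Proposition 4.4 gives $\kappa\in W^?(\bar\rho)$.

Let $C'$ be any alcove of $\omega'+\Sigma_{3-i'}$. By Lemma 2.2, $\tilde w_{C'}$ is 6-generic and $\kappa\in\mathrm{JH}(\tilde w_{C'})$. By (4.1), $\mathfrak p\in\mathrm{Spec}\,R^{\eta,\tau_{C'}}_{\bar\rho}$. Proposition 3.2(1) then gives $\sigma\in\mathrm{JH}(\tilde w_{C'})$. We conclude that
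$$C\subset\omega'+\Sigma_{3-i'}\subset\omega+\Sigma_{3-i}.$$
Comparing interior lattice points gives $\omega'=\omega$, and then $i'\ge i$. Since $C\subset\omega+WA_{3-i}$, the first inclusion gives $i'\le i$. So $\sigma=\kappa\in W_\infty$, and Lemma 2.3 applies. ∎

### 4.3. Patching construction

**Proposition 4.5.** *If $W_U(\bar r)\ne\emptyset$, there is a patching functor for $\bar\rho$ with $W_\infty=W_U(\bar r)$.*

*Proof.* We apply the Taylor–Wiles–Kisin construction of [EL, §§4.3–4.4] and [Lee, §5.4] to the modules of §4.1. Only finite level at $p$ is needed.

Let $S$ be the finite set of places omitted from the Hecke algebra. It contains the places above $p$ and those where $U$ or $\bar r$ ramifies. The Taylor–Wiles conditions provide an integer $q$ and sets $Q_n$ of $q$ places outside $S$ with the following properties ([BCGP, §7], [EL, §4.4]).

- Each $v\in Q_n$ has norm $1$ modulo $p^n$, and $\bar r(\mathrm{Frob}_v)$ has distinct eigenvalues.
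- The $S$-framed deformation ring with similitude $\psi$, unramified outside $S\cup Q_n$, is generated by $g=2q-4d+|S|-1$ elements over $\widehat\bigotimes_{v\in S}R_v^{\square,\psi}$.

For $v\in S$ prime to $p$, take the maximal reduced flat quotient of $R_v^{\square,\psi}$. Let $R^p$ be a power series ring in $g$ variables over the completed tensor product of these rings. Enlarge $E$ so that $R^p$ is as in Definition 4.2. Let $S_\infty$ be a power series ring over $\mathcal O$ in $2q+11|S|-1$ variables. By the dimension formulas of [BG], a nonzero ring $R^{\eta,\tau,\psi}_{\bar\rho}\widehat\otimes R^p$ has dimension
$$1+10|S|+4d+g=\dim S_\infty.\tag{4.2}$$

Let $\mathcal A$ be the direct factor of $\mathcal O[\mathrm G]$ on which the center acts by $\chi$. Let $U_n\subset U$ have Iwahori level at $Q_n$. Let $\Delta_n$ be the maximal $p$-quotient of $\prod_{v\in Q_n}T(k_v)/k_v^\times$, where $k_v$ is the residue field at $v$. By Proposition 4.1, $M_{U_n}(\mathcal A[\Delta_n])$ is projective over $\mathcal A[\Delta_n]$.

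An ordering of the Frobenius eigenvalues at $Q_n$ cuts out a direct summand $M_n$ of this module. By the Iwahori–Hecke computations of [BCGP, §2.4], the $\Delta_n$-coinvariants of $M_n$ are $M_U(\mathcal A)$. The representations $r_\Pi$ make $M_n$ a module over the global deformation ring, compatibly with the action of $\Delta_n$.

Adding framing variables and patching gives a finite projective $S_\infty\otimes\mathcal A$-module $M$ with $M\otimes_{S_\infty}\mathcal O=M_U(\mathcal A)$. It has a commuting action of $R^{\square,\psi}_{\bar\rho}\widehat\otimes R^p$, through which $S_\infty$ acts. The functor $V\mapsto M\otimes_{\mathcal O[\mathrm G]}V$ is exact. By Nakayama's lemma and Proposition 4.1, the Serre weights it does not kill are those of $W_U(\bar r)$.

For $V$ as in (P1), the module $M\otimes V$ is free over $S_\infty$. By §4.1, the action on it factors through $R^{\eta,\tau(\tilde w),\psi}_{\bar\rho}\widehat\otimes R^p$. By (4.2) it is zero or maximal Cohen–Macaulay over that ring, so its support is a union of components.

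Finally, adjoin a formal variable $y_v$ for each $v\mid p$. As $p$ is odd, twisting by the universal unramified characters gives a surjection $R^\square_{\bar\rho}\to R^{\square,\psi}_{\bar\rho}[[(y_v)]]$ that identifies $R^{\eta,\tau}_{\bar\rho}$ with $R^{\eta,\tau,\psi}_{\bar\rho}[[(y_v)]]$. So $M_\infty(V)=(M\otimes V)[[(y_v)]]$ satisfies (P1).

If $M_\infty(F(\lambda))\ne0$, exactness gives $M_U(V)\ne0$ for a lattice $V\subset\sigma(t_\lambda)$. Any $\Pi$ contributing to $M_U(V)[1/p]$ provides the lift required by (P2). ∎

### 4.4. The main result

*Proof of Theorem 1.1.* Since $\bar r$ is automorphic, $\mathfrak m$ occurs in the cohomology of a lattice in an algebraic local system at some neat level. It therefore occurs in the cohomology of the reduction of that lattice. Shapiro's lemma and dévissage then give a level $U$, maximal at $p$, with $W_U(\bar r)\ne\emptyset$.

For every such $U$, Proposition 4.5 and Theorem 4.3 give $W_U(\bar r)=W^?(\bar\rho)=W^?(\bar r)$. ∎
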